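# Stability implies symmetry or monotonicity in monotone skew-product semiflows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Gyllenberg and Wang proved that a uniformly stable 1-cover of a monotone skew-product semiflow, equivariant under a connected locally compact group, is symmetric or has totally ordered group orbits. We prove this dichotomy for arbitrary minimal sets and arbitrary connected groups, assuming only Lyapunov or orbital stability at one point. We show that a uniformly stable minimal set which breaks the symmetry is automatically a finite cover. We then remove recurrence. For strongly monotone systems we also remove stability, obtaining asymptotic symmetry or monotonicity in probability.

## 1. Previous results and what is new

For strongly monotone systems with a compact connected symmetry group, the symmetry of stable and generic dynamics is due to Mierczyński and Poláčik [MP] in the autonomous case and to Takáč [T] in the periodic case. Wang, Yao and Zhang [WYZ] proved a prevalence version for smooth maps. Ogiwara and Matano [OM1, OM2] treated stable equilibria and fixed points without strong monotonicity or compactness of the group.

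The best general results known to me for skew-product semiflows are the following.

- **Wang [W].** For strongly monotone semiflows and compact connected groups, stable minimal sets are residually symmetric, and uniformly stable orbits are asymptotically symmetric.
- **Cao, Gyllenberg and Wang [CGW, Theorems B–D].** Let the base be minimal, let the state space have continuous infima, and let $G$ be connected, metrizable and locally compact. Let $K$ be a uniformly stable 1-cover satisfying their local hypothesis (A4). Then either $K$ is symmetric, or $GK$ is a continuous bijective image of $K\times\mathbb R$ with totally ordered fibres and $K$ has asymptotic phase.

Related results require more structure. Liu and Wang [LW] treat phase-translation actions. Linearly stable minimal sets of smooth strongly monotone systems are studied in [SY, WY], and their symmetry for parabolic equations on the circle in [SWZ].

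We keep hypothesis (A4), in a form that makes sense for every minimal set, and prove the following.

1. The dichotomy of [CGW] holds without the 1-cover property, uniform stability, infima, or local compactness of $G$. These are removed simultaneously. The continuous bijection is improved to a conjugating homeomorphism (Theorem 1).
2. A uniformly stable, non-symmetric minimal set is a finite cover (Theorem 2).
3. The dichotomy holds without recurrence, for uniformly stable compact invariant sets. The asymptotic symmetry theorem of [W] holds for merely Lyapunov stable orbits and extends to non-compact groups (Theorem 3).
4. For dissipative strongly monotone systems the dichotomy holds asymptotically in probability, with no stability assumption (Theorem 4). The almost sure and Baire-generic versions are false.

In the two applications of [CGW], almost periodicity can now be dropped altogether (Theorem 5).

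The open-and-closed argument on $G$ and the use of a common lower bound come from [MP, OM1, CGW]. Here they are applied to minimal sets of *pairs* of orbits, together with Lemmas 6 and 8 below. The fibre count in Theorem 2 follows an idea of Sacker and Sell [SS]. Counting exceptional points along ordered arcs goes back to Hirsch [H].

## 2. Setting and results

Time is continuous or discrete. Let $\Omega$ be a compact metric space with a continuous flow $\theta\mapsto\theta\cdot t$, not necessarily minimal. Let $(X,d)$ be a metric space with a closed partial order satisfying:

**(D)** If $a_n\to a$, $b_n\to b$ and $a\le b$, there are $c_n\to a$ with $c_n\le a_n$ and $c_n\le b_n$ for large $n$.

This holds if infima are continuous, with $c_n=a_n\wedge b_n$. By the Krein–Šmulian theorem, it also holds in every Banach space with a closed generating cone. The order is *normal* if $a_n\le b_n\le c_n$ and $a_n,c_n\to x$ imply $b_n\to x$.

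Give $Z=X\times\Omega$ the sum metric. Only points of the same fibre are compared, and $y<z$ means $y\le z$, $y\ne z$. Let $\Pi_t$ be a continuous monotone skew-product semiflow on $Z$, and write $z(t)=\Pi_tz$. A connected topological group $G$ acts continuously on $X$, hence on $Z$, preserving the order and commuting with $\Pi_t$. These are the standing assumptions.

Write $a\ll b$ if $(a,b)$ is interior to the order relation in $X\times X$. The semiflow is *strongly monotone* if $y<z$ implies $y(t)\ll z(t)$ for some $t$.

A point is *symmetric* if $G$ fixes it, and a set is symmetric if all its points are. Put
$$\mathcal C=\{z\in Z: Gz\text{ is totally ordered}\}.$$
This set is closed and forward invariant. A compact subgroup of $G$ fixes every $z\in\mathcal C$, because the orbit of $z$ under that subgroup has a largest element. So **if $G$ is compact, or generated by compact subgroups, then $\mathcal C$ is the set of symmetric points.**

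A point $z$ is *stable* if for every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ with the following property: each $y$ in the fibre of $z$ with $d(y,z)\le\delta(\varepsilon)$ has a relatively compact forward orbit, and $d(y(t),z(t))\le\varepsilon$ for $t\ge0$. A set is *uniformly stable* if one function $\delta$ works for all its points. The compactness included here is (A4-i) of [CGW].

Let $\omega(z_1,\dots,z_k)$ denote the omega-limit set for the product semiflow. Minimal sets are nonempty and compact. A tuple of points in one fibre is *minimal* if it belongs to a minimal set of the product semiflow. Our form of (A4-ii), for a minimal set $K$, is:

**(P)** There is a neighbourhood $U$ of $K$ such that, for every minimal pair $(w,z)$ with $z\in K$ and $\omega(w)\subset U$, the sets $\{g:w<gz\}$ and $\{g:w>gz\}$ are open in $G$.

For a 1-cover, (A4-ii) implies (P). Strong monotonicity implies (P) with $U=Z$. Both facts are checked in §3.

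**Theorem 1.** *Let $K$ be a minimal set satisfying (P). Assume one of the following.*

- **(S1)** *$K\subset\omega(z_*)$ for some stable point $z_*$. For example, one point of $K$ is stable.*
- **(S2)** *There is $z_*\in K$ such that, for every neighbourhood $V$ of $K$, all $y$ sufficiently near $z_*$ in its fibre have relatively compact orbits and satisfy $\omega(y)\subset U\cap GV$.*

*Then:*

**(a)** *$K\subset\mathcal C$.*

**(b)** *Suppose that $K$ is not symmetric and that one of the following holds:*

- **(L1)** *$G$ is locally compact or path-connected;*
- **(L2)** *the order is normal;*
- **(L3)** *$K$ is uniformly stable, and $X$ is a subset of an ordered Banach space containing the segment between any two of its ordered points.*

*Then there are elements $g_s\in G$, $s\in\mathbb R$, such that $\Psi(z,s)=g_sz$ is a homeomorphism $K\times\mathbb R\to GK$. It is strictly increasing in $s$, and*
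$$\Psi(z,\mathbb R)=Gz,\qquad \Pi_t\Psi(z,s)=\Psi(\Pi_tz,s).$$

When nearby orbits are relatively compact, (S2) holds if $K$ is Lyapunov stable as a set. If $U$ is $G$-invariant, orbital stability of $GK$ suffices. The hypotheses of [CGW, Theorem B] imply (P), (S1) and (L3), even without local compactness. (The symbol $\ll$ in that theorem is to be read as strict order.)

**Theorem 2.** *Let $K$ be a non-symmetric minimal set satisfying (P).*

**(a)** *If $K$ is uniformly stable, there is $\eta>0$ with the following property. If $z\in K$, $y$ is in its fibre and $d(y,z)\le\eta$, then $d(y(t),hz(t))\to0$ for some $h\in G$. The map $h|_K\in C(K,Z)$ is unique and depends continuously on $y$.*

**(b)** *If $K$ is uniformly stable, it is a finite-sheeted covering of its projection to $\Omega$.*

**(c)** *Suppose that $\Pi$ is strongly monotone, the order is normal, and orbits starting near $K$ are relatively compact. Then (S1), (S2) and uniform stability are each equivalent to the existence of $z\in K$ and $g\in G$ with $z<gz$.*

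**Theorem 3.**

**(a)** *Let $A$ be compact and uniformly stable, with $\Pi_tA=A$ for all $t\ge0$. If every minimal subset of $A$ satisfies (P), then $A\subset\mathcal C$.*

**(b)** *If $\Pi$ is strongly monotone and $z$ is stable, then $\omega(z)\subset\mathcal C$.*

**Theorem 4.** *Let $\Pi$ be strongly monotone. Let $\Gamma$ be a separable, totally ordered subset of a fibre. Suppose its points have relatively compact orbits, with omega-limit sets in one compact set $A$. Then every non-atomic Borel probability measure $\mu$ on $\Gamma$ satisfies*
$$\lim_{t\to\infty}\mu\{y:\operatorname{dist}(y(t),\mathcal C)\ge\varepsilon\}=0\qquad\text{for all }\varepsilon>0.$$

For example, let $X$ be a separable Banach space whose cone has interior, and suppose the compactness hypothesis holds for all orbits. A Gaussian vector with full support has a dense Cameron–Martin space. It can therefore be written $\xi+\gamma v$, where $v>0$ and $\gamma$ is a nondegenerate real Gaussian independent of $\xi$. Conditioning on $\xi$ gives the conclusion of Theorem 4 for Gaussian initial data.

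## 3. Preliminaries

We write $a\le Gb$ if $a\le gb$ for all $g\in G$. We use four elementary facts.

**(F1)** A closed forward invariant set that meets a minimal set contains it. In particular, a relation $gw\le hz$ or $gw=hz$ that holds for one pair of a minimal set of pairs holds for all of them. Hence the same is true of $gw<hz$.

**(F2)** Let $z_1,\dots,z_k$ lie in one fibre and have relatively compact orbits. Let $K\subset\omega(z_k)$ be minimal. Then $\omega(z_1,\dots,z_k)\cap(Z^{k-1}\times K)$ is nonempty, compact and forward invariant, so it contains a minimal tuple. This tuple inherits all relations $gz_i\le hz_j$, and its subtuples are minimal.

**(F3)** If $z\le Gz$ or $z\ge Gz$, then $z$ is symmetric. (Use both $g$ and $g^{-1}$.)

**(F4)** A proper subgroup of $G$ has empty interior, since $G$ is connected.

To compare with [CGW], let $K$ be a 1-cover satisfying (A4), and let $U$ be the neighbourhood in that hypothesis. If $(w,z)$ is as in (P) and $w<hz$, then (F1) shows that $\omega(w)$ lies strictly below $hK$ in each fibre. Hypothesis (A4-ii) says that it then lies strictly below $gK$ for all $g$ near $h$. The reverse inequality is treated in the same way, so (P) holds.

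**Lemma 6.** *Let $a,b$ lie in one fibre.*

**(a)** *Suppose $\{g:a<gb\}$ is open and $a\le hb$ for some $h$. Then $a\in Gb$ or $a\le Gb$. The same holds with all inequalities reversed.*

**(b)** *Suppose $P=\{g:b<gb\}$ is open. Then $Gb$ is totally ordered or is an antichain, meaning that no two distinct elements are comparable.*

*Proof.* (a) If $a\notin Gb$, the nonempty closed set $\{g:a\le gb\}$ equals the open set $\{g:a<gb\}$. It is therefore $G$.

(b) If $P=\emptyset$, then $Gb$ is an antichain. Assume $P\neq\emptyset$. For $p=kb$, the sets $\{g:gb>p\}=kP$ and $\{g:gb<p\}=kP^{-1}$ are open and nonempty.

Suppose $p,q\in Gb$ are incomparable. Then
$$\{g:gb\le p,\ gb\le q\}=\{g:gb<p,\ gb<q\}.$$
This set is closed and open. It omits every $g$ with $gb=p$, so it is empty. Thus two points of $Gb$ with a common lower bound in $Gb$ are comparable. The same holds for a common upper bound. It follows that comparability is an equivalence relation on $Gb$.

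Given $k\in G$, choose $r\in Gb$ with $r<kb$. On the neighbourhood $\{g:gb>r\}$ of $k$, all points $gb$ belong to the class of $kb$. So the classes have open preimages in $G$, and there is only one class. ∎

**Lemma 7.** *Let $\Pi$ be strongly monotone, let $y,z$ lie in one fibre, and let $(a,b)\in\omega(y,z)$. Then $\{g:a<gb\}$ and $\{g:a>gb\}$ are open. In particular, (P) holds with $U=Z$.*

*Proof.* If $a<hb$, then $a(\tau)\ll hb(\tau)$ for some $\tau$. Since $\ll$ is open, $y(T)\ll hz(T)$ for some $T$. Hence $y(T)\le gz(T)$ for all $g$ near $h$. This persists for $t\ge T$, so $a\le gb$. Also $a\ne gb$ for $g$ near $h$, by continuity. The other set is treated in the same way. Finally, a minimal pair belongs to its own omega-limit set. ∎

The next lemma replaces the 1-cover property.

**Lemma 8.** *Let $K$ be minimal and $e\in S\subset G$. Suppose some $z',z\in K$ satisfy $z'\le gz$ for all $g\in S$. Then $\zeta\le g\zeta$ for all $\zeta\in K$ and $g\in S$.*

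*Proof.* The set of $z\in K$ for which such a $z'$ exists is nonempty, closed and forward invariant. It is therefore $K$. A nonempty fibre of $K$ is compact, so by Zorn's lemma it has an order-minimal element $z$. For this $z$, the inequality $z'\le ez$ forces $z'=z$. Thus $z\le gz$ for all $g\in S$, and (F1) finishes the proof. ∎

## 4. Proof of Theorem 1(a)

Suppose $K\not\subset\mathcal C$. By (F1), $K\cap\mathcal C=\emptyset$, and all points of $K$ have the same stabilizer $H\ne G$. Apply (P) to the pairs $(z,z)$. Lemma 6(b) shows that $Gz$ is an antichain for every $z\in K$.

By (F4), choose $g_n\notin H$ with $d(g_nz_*,z_*)<1/n$. By (D), there are $y_n\to z_*$ with $y_n\le z_*$ and $y_n\le g_nz_*$. For large $n$, (F2) gives a minimal pair $(w_n,z_n)\in\omega(y_n,z_*)$ such that
$$z_n\in K,\qquad w_n\le z_n,\qquad w_n\le g_nz_n.$$

Under either stability hypothesis, $\omega(w_n)\subset U$ for large $n$, and there are $h_n\in G$ with $\operatorname{dist}(h_nw_n,K)\to0$. Under (S1), this holds with $h_n=e$, because $\sup_t d(w_n(t),z_n(t))\to0$. Under (S2), it holds because $w_n\in\omega(w_n)\subset\omega(y_n)$.

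If $w_n\in Gz_n$, the antichain property gives $z_n=w_n=g_nz_n$, contrary to $g_n\notin H$. So (P) and Lemma 6(a) give $w_n\le Gz_n$, and hence
$$h_nw_n\le Gz_n.$$
Along a subsequence, $h_nw_n\to z'\in K$ and $z_n\to z\in K$. Then $z'\le Gz$. By Lemma 8 and (F3), $K$ is symmetric, a contradiction. ∎

## 5. The space of phases and proof of Theorem 2

Let $K\subset\mathcal C$ be minimal and not symmetric. Write $[g]=g|_K$ and
$$Y=\{[g]:g\in G\}\subset C(K,Z),$$
with the supremum metric and the pointwise order.

Since $K$ is compact, $g\mapsto[g]$ is continuous, so $Y$ is connected. The group acts transitively on $Y$ by order-preserving homeomorphisms. By (F1), $Y$ is totally ordered, and evaluation at any $z\in K$ is an order isomorphism $Y\to Gz$.

A largest or smallest element of $Y$ would be fixed by $G$, so there is none. By connectedness, every point of $Y$ is then a limit of smaller points and a limit of larger points.

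If the order is normal, then for every $\varepsilon>0$ there are $[l]<[e]<[k]$ such that
$$z\in K,\quad lz\le y\le kz\quad\Longrightarrow\quad d(y,z)\le\varepsilon. \tag{1}$$
Indeed, take $[l_n]<[e]<[k_n]$ converging to $[e]$. If (1) failed for each $n$ at some $(y_n,z_n)$, we could assume $z_n\to z$. Normality would give $y_n\to z$, a contradiction.

**Proof of Theorem 2(a).** Choose $\varepsilon>0$ so that:

- the closed $\varepsilon$-neighbourhood of $K$ lies in $U$;
- no $w$ within $\varepsilon$ of a point $z\in K$ satisfies $w\le Gz$ or $w\ge Gz$.

The second choice is possible, since otherwise compactness and (F3) would give a symmetric point in $K$.

By (D) and compactness of $K$, there is $\eta\in(0,\delta(\varepsilon)]$ such that any $y,z$ as in the statement have a common lower bound $v$ with $d(v,z)\le\delta(\varepsilon)$. Take a minimal triple $(v',y',z')\in\omega(v,y,z)$. Both $v'$ and $y'$ are within $\varepsilon$ of $z'$, and their omega-limit sets lie in $U$.

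Since $v'\le z'$, Lemma 6(a) gives $v'\in Gz'$. Since $y'\ge v'$, its reversed form gives $y'=hz'$ for some $h$. Therefore $\liminf_{t\to\infty}d(h^{-1}y(t),z(t))=0$. By uniform stability the limit is zero. Continuity of $h$ and compactness of $K$ now give $d(y(t),hz(t))\to0$. The map $[h]$ is unique because $\omega(z)=K$.

Let $y_n\to y$ have phases $[h_n]$, and let $\varepsilon'>0$. Choose $T$ with $d(h^{-1}y(T),z(T))<\delta(\varepsilon')$. The same inequality holds for $y_n$ when $n$ is large, so $d(h^{-1}y_n(t),z(t))\le\varepsilon'$ for $t\ge T$. Since $\omega(z)=K$, we get $d(h^{-1}h_n\zeta,\zeta)\le\varepsilon'$ for all $\zeta\in K$. Thus $[h^{-1}h_n]\to[e]$, and $[h_n]\to[h]$.

**Proof of Theorem 2(b).** Let $y,z\in K$ lie in one fibre with $d(y,z)\le\eta$. Their phase satisfies $hK=K$. By Theorem 1(a), $[h]$ is comparable with $[e]$. A strict inequality is impossible at an order-minimal or order-maximal element of a fibre of $K$. Hence $[h]=[e]$ and $d(y(t),z(t))\to0$.

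This convergence is uniform over the compact set of such pairs. Indeed, given $\varepsilon'>0$, the open conditions $d(y(T),z(T))<\delta(\varepsilon')$, $T\ge0$, cover that set. Finitely many of them suffice, and uniform stability applies from then on.

Let $\Omega_K$ be the projection of $K$, and let $K_\theta$ be its fibre over $\theta\in\Omega_K$. Cover $K$ by $M$ sets of diameter at most $\eta$. Minimality gives $K_\theta=\Pi_tK_{\theta\cdot(-t)}$. Letting $t\to\infty$, we cover $K_\theta$ by $M$ sets of arbitrarily small diameter. Thus $\#K_\theta\le M$.

Let $N=\#K_{\theta_0}$ be the largest cardinality. Choose $\rho>0$ smaller than all distances between distinct points of $K_{\theta_0}$. Preimages of these $N$ points in $K_{\theta_0\cdot(-t)}$ are $\delta(\rho)$-separated. The backward orbit of $\theta_0$ is dense in the minimal set $\Omega_K$. So every fibre contains $N$ points that are $\delta(\rho)$-separated, and by maximality it contains no others.

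Since $K$ is compact, its fibres are upper semicontinuous. Their $N$ separated points therefore vary continuously, and $K\to\Omega_K$ is an $N$-sheeted covering.

**Proof of Theorem 2(c).** Uniform stability implies (S1) and (S2). By Theorem 1(a), each of these implies $z<gz$ for some $z\in K$ and $g\in G$.

Conversely, suppose $z<gz$. Lemma 6(b) and (F1) give $K\subset\mathcal C$. Given $\varepsilon>0$, take $l,k$ as in (1). By strong monotonicity and continuity, each $\zeta\in K$ has a neighbourhood $W_\zeta$ and a time $T_\zeta$ such that
$$lz(t)\le y(t)\le kz(t)\qquad(t\ge T_\zeta)$$
whenever $y,z\in W_\zeta$ lie in one fibre.

By compactness, there are $\delta,T$ such that these inequalities hold for $t\ge T$ whenever $z\in K$ and $y$ is in its fibre with $d(y,z)\le\delta$. By (1), $d(y(t),z(t))\le\varepsilon$ for $t\ge T$. Decreasing $\delta$ gives the same bound on $[0,T]$. ∎

## 6. Proof of Theorem 1(b)

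**Step 1: $Y$ contains a compact connected set with more than one point.**

This is clear if $G$ is path-connected.

If $G$ is locally compact, let $H$ be the stabilizer of $[e]$. Then $G/H$ is a connected, locally compact Hausdorff space with more than one point. It contains a nondegenerate continuum, because the component of a point in a proper compact neighbourhood reaches the boundary. Moreover, $G/H$ injects continuously into $Y$.

Under (L2), (1) and homogeneity show that the topology of $Y$ is its order topology. In a connected order topology, closed intervals are compact and connected.

Under (L3), fix $z\in K$ and choose $k$ with $z<kz$ and $d(kz,z)\le\eta$. The phase map of Theorem 2(a) sends the segment from $z$ to $kz$ onto a path from $[e]$ to $[k]$.

**Step 2: $Y$ is a line.**

The order is total and closed, so a connected subset of $Y$ contains every point between two of its points. The continuum of Step 1 is therefore an interval $[a,b]$. It is a metric continuum in which every point except $a,b$ is a cut point. By the classical characterization of the arc, it is an arc with endpoints $a,b$.

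The interval $(a,b)$ is open in $Y$. By homogeneity, $Y$ is a connected metrizable 1-manifold without boundary. It has cut points, so there is a homeomorphism $j:\mathbb R\to Y$.

The open conditions $j(r)<j(s)$ and $j(r)>j(s)$ partition the connected set $\{r<s\}$. So we may take $j$ increasing. Write $j(s)=[g_s]$.

**Step 3: $\Psi$ is a homeomorphism.**

The map $\Psi(z,s)=j(s)(z)$ is continuous, onto $GK$, and strictly increasing in $s$. It satisfies both identities in the theorem. We claim that
$$\Psi(z',s)\le\Psi(z,r)\quad\Longrightarrow\quad s\le r. \tag{2}$$
If $s>r$, put $k=g_s^{-1}g_r$. Then $z'\le kz<z$. Lemma 8 with $S=\{e,k\}$ gives $z\le kz$, a contradiction. This proves (2), and (2) implies that $\Psi$ is injective.

Suppose $\Psi(z_n,s_n)\to\Psi(z,s)$, and pass to any subsequence with $z_n\to z'$. If $s_n\ge s+\varepsilon$ infinitely often, then $\Psi(z',s+\varepsilon)\le\Psi(z,s)$, contrary to (2). Likewise $s_n\le s-\varepsilon$ holds only finitely often. So $s_n\to s$, and $z'=z$ by injectivity. Hence $\Psi^{-1}$ is continuous. ∎

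## 7. Removing recurrence and stability

**Proof of Theorem 3(a).** Let $a\in A$ and choose a backward orbit $a(t)$, $t\le0$, in $A$. Its alpha-limit set contains a minimal set $K$, and $K\subset\mathcal C$ by Theorem 1. Choose $m\in K$ and $t_n\to\infty$ with $a(-t_n)\to m$.

Fix $g\in G$. Replacing $g$ by $g^{-1}$ if necessary, assume $m\le gm$. By (D), there are $c_n\le ga(-t_n)$ with $d(c_n,a(-t_n))\to0$. Uniform stability gives $c_n(t_n)\to a$, while monotonicity gives $c_n(t_n)\le ga$. Hence $a\le ga$. Thus $a$ is comparable with every point of $Ga$, which means $a\in\mathcal C$. ∎

**Proof of Theorem 3(b).** Suppose $b=\lim z(t_k)\in\omega(z)$ is not in $\mathcal C$. By Lemmas 7 and 6(b), $Gb$ is an antichain with more than one point. By (F4), choose $g_n$ with $g_nb\ne b$ and $g_nz\to z$. By (D), choose $y_n\to z$ below both $z$ and $g_nz$.

Let $a_n$ be a limit point of $y_n(t_k)$ as $k\to\infty$. Then $a_n\le b$ and $a_n\le g_nb$, so $a_n\notin Gb$. Lemmas 7 and 6(a) give $a_n\le Gb$. Stability gives $a_n\to b$. Hence $b$ is symmetric by (F3), a contradiction. ∎

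**Proof of Theorem 4.** The compact set $A_\varepsilon=\{b\in A:\operatorname{dist}(b,\mathcal C)\ge\varepsilon\}$ contains no symmetric point. By compactness and (F3), there is $\rho>0$ such that
$$b\in A_\varepsilon,\quad a\le Gb\quad\Longrightarrow\quad d(a,b)>\rho. \tag{3}$$
Cover $A_\varepsilon$ by $N$ sets of diameter at most $\rho$, and put
$$E_t=\{y\in\Gamma:\operatorname{dist}(y(t),\mathcal C)\ge\varepsilon\}.$$

We claim that no points $y_0<\dots<y_N$ all belong to $E_{t_k}$ for a sequence $t_k\to\infty$. Otherwise, along a subsequence, $y_i(t_k)\to b_i\in A_\varepsilon$ for each $i$. By Lemmas 7 and 6(b), each $Gb_i$ is an antichain with more than one point.

Let $i<j$. Strong monotonicity gives $y_i(T)\ll y_j(T)$ for some $T$. Hence $b_i\le gb_j$ for all $g$ in a neighbourhood $W$ of $e$. If $b_i\in Gb_j$, then $b_i=gb_j$ for all $g\in W$. The stabilizer of $b_j$ would contain $W$, contrary to (F4). So $b_i\le Gb_j$ by Lemmas 7 and 6(a).

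By (3), the $N+1$ points $b_i$ are pairwise more than $\rho$ apart. This contradicts the choice of $N$ and proves the claim.

Since $\mu$ is non-atomic, almost every tuple in $\Gamma^{N+1}$ has distinct entries. The claim and dominated convergence give
$$\mu(E_t)^{N+1}=\mu^{\otimes(N+1)}(E_t^{N+1})\longrightarrow0.\qquad ∎$$

## 8. Parabolic equations with general time dependence

Consider
$$u_t=\Delta u+b(t)\cdot\nabla u+f(t,x,u),\qquad x\in\mathbb R^n. \tag{4}$$
Assume $b$ is bounded and uniformly continuous on $\mathbb R$. Assume $f$ and its first derivatives are bounded and uniformly continuous for $u$ in bounded sets. We treat two cases.

**(R) Rotations.** Here $b=0$, $f(t,x,0)=0$, and $f$ is invariant under a closed connected subgroup $G\subset SO(n)$. Put $p=0$ and $X=C_0(\mathbb R^n)$.

**(T) Waves in a frame moving with speed $b(t)$.** Here $n=1$, $f=f(t,u)$, and $G$ is the translation group. Put $p(t,x)=p_\pm(t)$ for $\pm x>0$, where $p_\pm$ are bounded entire solutions of $p'=f(t,p)$. Let $X$ be the space of bounded uniformly continuous functions.

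Both spaces carry the supremum norm. As in [CGW], assume there are $\alpha,\epsilon_0,R_0>0$ such that
$$f_u\le-\alpha\quad\text{whenever }|x|\ge R_0\text{ and }|u-p(t,x)|\le\epsilon_0.$$
Let $\bar u$ be a bounded $X$-valued solution on $J=[0,\infty)$ or $J=\mathbb R$. Assume $\bar u-p\to0$ as $|x|\to\infty$, uniformly in $t\in J$. Stability of $\bar u$ has its usual meaning in $X$, with no compactness assumed.

**Theorem 5.**

**(a)** *If $\bar u$ is uniformly stable on $J$, each of its limit profiles as $t\to\infty$ is $G$-symmetric in case (R) and monotone in case (T). If $J=\mathbb R$, the same holds for every $\bar u(t,\cdot)$.*

**(b)** *Suppose $J=\mathbb R$ and the time translates of $(\bar u,b,f,p)$ generate a minimal set, as when all four are almost periodic. Then Lyapunov stability suffices for the same conclusion. In case (R), stability modulo $G$ suffices.*

The corresponding results in [CGW, §7] assume almost periodicity, containment of frequency modules, and uniform stability together.

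*Proof.* Cut off $f$ for large $|u|$. This does not affect solutions that stay near $G\bar u$. Let $\Omega$ be the hull of $(b,f,p)$ under locally uniform convergence. Standard parabolic theory gives a continuous, monotone, equivariant skew-product semiflow on $X\times\Omega$.

For $R\ge R_0$ put
$$U_R=\Big\{(u,\theta):\sup_{|x|\ge R}|u(x)-p_\theta(0,x)|<\epsilon_0\Big\},\qquad U=\bigcup_RU_R.$$
The set $U$ is open and $G$-invariant, and each of its compact subsets lies in some $U_R$.

*Tail estimate.* Let $u,v$ solve the same equation of the hull and stay within $\epsilon_0$ of its far-field state $p$ for $|x|\ge R$, $t\ge s$. There, $u-v$ solves a linear equation whose zeroth-order coefficient is at most $-\alpha$. Choose $\lambda>0$ with $\lambda^2+\lambda\|b\|_\infty\le\alpha$. The comparison principle for bounded solutions gives
$$u-v\le2\epsilon_0e^{-\alpha(t-s)}+m\,e^{-\lambda(|x|-R)},\qquad m=\sup_{|x|=R,\ t\ge s}(u-v)^+, \tag{5}$$
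since both terms on the right are supersolutions.

*Compactness.* Apply (5) to $u-p$ and $p-u$. Together with interior gradient estimates, this shows that every bounded forward orbit remaining in one $U_R$ is relatively compact. The orbit of $\bar u$ over $J$ also has compact closure, by its uniform decay.

Choose $R$ with $|\bar u-p|\le\epsilon_0/4$ for $|x|\ge R$. Then every orbit that stays sufficiently near this closure remains in $U_R$, and so is relatively compact. In case (R) the same is true of orbits staying near its $G$-orbit.

*Property (P).* Let $K\subset U$ be minimal, let $(w,z)$ be as in (P), and suppose $w<hz$. Let $L$ be the minimal set containing $(w,z)$. Every $(w',z')\in L$ satisfies $w'<hz'$ and has a backward orbit in $L$. By the strong maximum principle, $w'(x)<(hz')(x)$ for every $x$.

Choose a compact neighbourhood $W$ of $h$, and $R$ with $\omega(w)\cup WK\subset U_R$. By compactness, for all $g\in W$ sufficiently near $h$, we have $w'<gz'$ pointwise on $|x|\le R$ throughout $L$. Apply (5) along a backward orbit with $m=0$, and let $s\to-\infty$. This gives $w<gz$. The reversed inequality is treated in the same way.

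*Conclusion.* Uniform stability passes to the orbit closure. Indeed, suppose $(\bar u(t_n),\theta_0\cdot t_n)\to(u,\theta)$ and $\|v-u\|<\delta(\varepsilon)$. Apply uniform stability to $(v,\theta_0\cdot t_n)$ and let $n\to\infty$ at each fixed time.

For (a), apply Theorem 3(a) to the omega-limit set, or to the closure of the entire orbit when $J=\mathbb R$. For (b), apply Theorem 1(a), using (S1) or (S2).

In case (R), $\mathcal C$ consists of the symmetric profiles. In case (T), a profile $u$ in $\mathcal C$ is comparable with $u(\cdot+2^{-k})$ for every $k$. One direction of inequality holds for infinitely many $k$, so $u$ is monotone. ∎

## 9. Sharpness

**1. Hypothesis (P) cannot be dropped.** Take the identity semiflow on $C(S^1)$, with $G$ the rotation group. Every function is uniformly stable.

**2. Every number of sheets occurs.** Let $\phi$ be continuous and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. On $\mathbb R\times\mathbb R^N$, with the product order and a one-point base, iterate
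$$(s,v)\mapsto(s,\phi(v_N),\phi(v_1),\dots,\phi(v_{N-1})).$$
Let $G=\mathbb R$ translate $s$. The set $K=\{0\}\times\{e_1,\dots,e_N\}$ is minimal, uniformly stable and non-symmetric. Nearby minimal sets are its translates, and the $e_i$ are pairwise incomparable, so (P) holds.

**3. Condition (S1) is strictly weaker than uniform stability.** Let $a(t)=-\sum_{k\ge1}k^{-2}\sin(t/k^3)$. This function is almost periodic. Its primitive
$$I(t)=-\sum_{k\ge1} k\big(1-\cos(t/k^3)\big)$$
is even, nonpositive and unbounded. Over the hull of $a$, consider $s'=0$, $v'=a(t)v$ on $\mathbb R^2$ with the product order, with $G=\mathbb R$ translating $s$.

Every minimal set lies in $\{v=0\}$, so $K=\{(0,0)\}\times\Omega$ satisfies (P). Its point over $a$ is stable. It is not uniformly stable, because the amplification $e^{-I(t)}$ from time $-t$ to time $0$ is unbounded. Thus Theorem 2(c) needs strong monotonicity.

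**4. Theorem 1(b) needs a condition such as (L1)–(L3).** Jones [J] constructed a discontinuous additive function whose graph is connected. Let $X=G$ be this graph, ordered by the first coordinate and acting on itself by addition. Take the identity semiflow. Then (D), (P) and uniform stability hold. The group orbit is a proper dense subgroup of the plane, so it is not locally compact and is not a line.

**5. Theorem 4 does not hold almost surely or generically.** Order $X=\mathbb R\times\mathbb C$ by the cone $s\ge|\zeta|$, and let $G=S^1$ rotate $\zeta$. Then $\mathcal C=\{\zeta=0\}$. Put $\phi(s)=\tanh3s$, and let $\sigma$ be the nearest-point projection onto the disc $|\zeta|\le1/12$. Over the shift on $[-1,1]^{\mathbb Z}$, use the maps
$$F_j(s,\zeta)=\big(\phi(s-j),\ \tfrac12\phi'(s-j)\,\sigma(\zeta)\big),\qquad j\in[-1,1].$$
They are equivariant, and their ranges lie in one compact set.

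Parametrize an ordered segment by $s$. Since $|\phi''|\le6\phi'$, the second component of $F_j$ has speed at most $\frac34\phi'(s-j)$ along it, while the first has speed $\phi'(s-j)$. So the system is strongly monotone, and Theorem 4 applies.

After one step, every orbit has $|s|<1$. Choosing $j$ equal to the current value of $s$ sends $\zeta$ to $\frac32\sigma(\zeta)$. Finitely many such choices bring any given orbit with $\zeta\ne0$ into $\{|\zeta|>1/12\}$. All the maps preserve the condition $\zeta\ne0$.

Take a countable set of initial points with $\zeta\neq0$ that is dense in $X$ and whose intersection with $\Gamma=[0,1]\times\{1\}$ is dense in $\Gamma$. Steer these orbits in turn, each infinitely often. This defines one base sequence. For that sequence, the initial points with $|\zeta(t)|>1/12$ infinitely often form a dense $G_\delta$ in $X$, and also in $\Gamma$.

Thus the generic orbit is not asymptotically symmetric, in contrast with [MP, T]. A dense $G_\delta$ in $\Gamma$ contains a Cantor set, so almost sure convergence fails for some non-atomic $\mu$.
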